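\documentclass[reqno]{amsart}

\usepackage{amssymb, amsfonts}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\hf}{\tfrac12}

\begin{document}
\title[Isomorphic induced representations]{A classification of isomorphic induced representations for the compact classical groups}
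\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when irreducible representations of two connected subgroups of maximal rank in a compact symplectic or spin group have isomorphic inductions. Every coincidence is a consequence of a short list of explicit rules. The main step is to factor into irreducibles all minors with consecutive columns of the generic symmetric Toeplitz matrix.
\end{abstract}

\section{Introduction}
A basic inverse problem for branching rules is the following: {\it how much does an induced representation $\Ind_H^G\tau$ of a compact Lie group remember about the subgroup $H$ and its irreducible representation $\tau$?} For trivial $\tau$ this is the problem of dimension data, studied by Larsen--Pink \cite{LP}, An--Yu--Yu \cite{AYY} and Yu \cite{Yu16}. For nontrivial $\tau$ much less is known. Guilhot and Lecouvey considered a fixed Levi subgroup (i.e., the centralizer of a torus), and proposed the following analogue of Rajan's unique factorization of tensor products \cite{Raj}.

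\begin{conjecture}[{\cite{GL}}]
Let $L$ be a Levi subgroup of a simply connected compact simple Lie group $G$, and let $\tau,\tau'$ be irreducible representations of $L$. If $\Ind_L^G\tau\cong\Ind_L^G\tau'$, then $(L,\tau)$ and $(L,\tau')$ are conjugate in $G$.
\end{conjecture}

They proved it in type A, for $\mathfrak l=\uu(n)$ in the other classical types, and under further hypotheses on the highest weights (see Remark \ref{rem:earlier} for other related work). In this note we solve the inverse problem for all connected subgroups of maximal rank in
\[ G=\Spin(2n+1),\qquad \Sp(n),\qquad \Spin(2n)\qquad (n\ge 2). \]
The two subgroups may be different, and the highest weights are arbitrary. The answer is not the conjectured one. We do not treat the exceptional groups.

We need some notation. A {\it pair} $(H,\tau)$ consists of a closed connected subgroup $H\subset G$ of rank $n$ and an irreducible complex representation $\tau$ of $H$. For $G=\Spin(2n)$, the {\it mirror} of a pair is its image under the automorphism of $G$ induced by a reflection. The Lie algebra of $H$ is a sum of standard {\it blocks} $\uu(k)$, $\so(2k+1)$, $\spp(k)$, $\so(2k)$, where $\so(2)$ is counted as $\uu(1)$. Let $\mu$ be the highest weight of $\tau$, let $\rho$ be the half sum of the positive roots of $H$, and put $\lambda=\mu+\rho$. To a unitary block we attach the {\it symbol} $A(R)$, where $R$ is the set of coordinates of $\lambda$ in that block. To the other blocks we attach $B(S)$, $C(S)$, $D(S)$ respectively, where $S$ is the set of absolute values of these coordinates. With the identification
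\begin{equation}
A(R)=A(-R), \tag{R0}
\end{equation}
the multiset of symbols classifies pairs up to conjugacy (and mirror, for $\Spin(2n)$).

We also use an auxiliary family of symbols $E(S)$. In the following {\it splitting rules}, $S$ is a set of positive numbers, $\pm S=S\cup(-S)$, and $a\notin S$. Symbols of the empty set are omitted.
\begin{align}
A(\pm S)&\ \longrightarrow\ B(S)\,E(S), \tag{R1}\\
A(\pm S\cup\{a\})&\ \longrightarrow\ C(S)\,D(S\cup\{a\}) &&(a\ge0), \tag{R2}\\
A(\hf+(\pm S))&\ \longrightarrow\ C(S)\,D(S), \tag{R3}\\
A(\pm S\cup\{0,a\})&\ \longrightarrow\ B(S\cup\{a\})\,E(S\cup\{0\}) &&(a>0), \tag{R4}\\
A(\hf+(\pm S\cup\{0\}))&\ \longrightarrow\ B(S)\,E(S\cup\{0\}). \tag{R5}
\end{align}
Finally, we identify
\begin{align}
B(\{1,2,\dots,k\})&=C(\{\hf,\tfrac32,\dots,k-\hf\}), \tag{R6}\\
E(\{0,1,\dots,k-1\})&=D(\{\hf,\tfrac32,\dots,k-\hf\}). \tag{R7}
\end{align}
The {\it reduced multiset} of a pair is obtained by splitting each of its symbols to which, up to (R0), one of (R1)--(R5) applies. It is taken modulo (R0), (R6) and (R7). We will see that if two rules apply to the same symbol, then they give the same result.

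\begin{maintheorem}
Let $(H,\tau)$ and $(H',\tau')$ be pairs in $G$.
\begin{enumerate}
\item For $G=\Spin(2n+1)$ or $\Sp(n)$, we have $\Ind_H^G\tau\cong\Ind_{H'}^G\tau'$ if and only if the two pairs have the same reduced multiset.
\item For $G=\Spin(2n)$, the two pairs have the same reduced multiset if and only if $\Ind_H^G\tau$ is isomorphic to the induction of $(H',\tau')$ or of its mirror. A pair and its mirror have isomorphic inductions only if they are conjugate in $G$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
The Conjecture fails already for maximal Levi subgroups, and Corollary \ref{cor:levi} lists those for which it does. For instance, by (R2) the highest weights $(1,1,0;1)$ and $(1,1,-1;0)$ of $\mathrm U(3)\times\Sp(1)$ induce the same representation of $\Sp(4)$.

The failure can be exponentially large in the rank. Take $p=\binom v2$, $n=3p$ and $\mathfrak l=\uu(3)^{\oplus p}$. Given a tournament on $\{1,\dots,v\}$, attach the symbol $A(\{s,a,-s\})$ to each arrow $s\to a$. By (R2), the reduced multiset depends only on the out-degrees. Hence at least $2^p/v^v$ pairwise non-conjugate pairs $(L,\tau)$ have the same induction. (For $\Spin(2n)$, one passes to the mirror when needed by negating one of the sets.)

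The dimension of $\tau$ is not determined either. By (R5) and (R7), the character $\det^{1/2}$ of the double cover of $\mathrm U(2m+1)$ and a spinor representation of $\Spin(2m+1)\cdot\Spin(2m+2)$, of dimension $4^m$, induce the same representation of $\Spin(4m+3)$.
\end{remark}

\begin{remark}\label{rem:earlier}
The encoding by polynomials used below goes back to Larsen--Pink \cite{LP}. The identities behind (R1), and behind (R2) with $a=0$, appear for trivial $\tau$ in \cite{AYY,Yu16} and for self-dual highest weights in \cite{Yu18}. Analogous factorizations of Schur polynomials were found by Ciucu--Krattenthaler \cite{CK} and Ayyer--Behrend \cite{AB}. All of these identities, as well as ours, come from row and column operations. The main point of this note is that the list (R0)--(R7) is complete.
\end{remark}

Here is an outline of the argument. By the Weyl character formula, an induced representation is encoded by a product of determinants, one for each block. Unique factorization then reduces the Main Theorem to finding the irreducible factors of these determinants. The difficult case is a unitary block, which gives a minor of a symmetric Toeplitz matrix (Theorem \ref{thm:irr}). This matrix has a one-parameter family of perturbations of rank two. If the minor is a product, then each factor must be linear along all of them. Differentiating repeatedly, we reach a reducible $2\times2$ determinant, and this forces the set $R$ to be nearly symmetric.

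\section{Induced representations and Toeplitz minors}\label{sec:background}
Fix the standard maximal torus of $G$, with weight lattice $\Lambda\subset\ZZ^n\cup(\ZZ+\hf)^n$ and Weyl group $W$. We may assume that $H$ contains this torus. After a signed permutation of the coordinates, the root system of $H$ is a product of the standard root systems of its blocks, placed on disjoint sets of coordinates (see \cite{BdS}).

Let $M$ be a finite dimensional representation of $G$, with weight spaces $M(\gamma)$. The multiplicity of $\tau$ in $M|_H$ is the coefficient of $e^\lambda$ in the product of the character of $M$ with the Weyl denominator of $H$. Thus, by Frobenius reciprocity,
\[ \dim\operatorname{Hom}_G(M,\Ind_H^G\tau)=\sum_{w\in W_H}\sgn(w)\dim M(\lambda-w\rho). \]
The characters of $G$ span $\ZZ[\Lambda]^W$. Hence the isomorphism class of $\Ind_H^G\tau$ determines, and is determined by, the formal sum of $W$-orbits
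\begin{equation}\label{eq:orbits}
\sum_{w\in W_H}\sgn(w)\,[\lambda-w\rho]\ \in\ \ZZ[\Lambda/W].
\end{equation}

For $\varepsilon=\pm1$, let $\mathcal P_\varepsilon$ be the quotient of $\CC[x_d : d\in\hf\ZZ]$ by the relations $x_{-d}=\varepsilon x_d$. It is again a polynomial ring. We write $P\doteq Q$ if $P$ is a nonzero scalar multiple of $Q$. Set
\[ F_\varepsilon(H,\tau)=\sum_{w\in W_H}\sgn(w)\prod_{i=1}^n x_{\lambda_i-(w\rho)_i}\ \in\ \mathcal P_\varepsilon . \]
Passing to the mirror fixes $F_+$ and changes the sign of $F_-$.

\begin{lemma}\label{lem:encode}
Two pairs have isomorphic inductions if and only if they have the same $F_+$ and, when $G=\Spin(2n)$, also the same $F_-$. Moreover, $F_+(H,\tau)\doteq F_+(H',\tau')$ implies $F_+(H,\tau)=F_+(H',\tau')$.
\end{lemma}
\begin{proof}
The monomial $\prod x_{\gamma_i}\in\mathcal P_+$ records exactly the orbit of $\gamma$ under all signed permutations. This is its $W$-orbit, unless $G=\Spin(2n)$ and no $\gamma_i$ vanishes. In that case it is a union of two $W$-orbits, and $F_+$ and $F_-$ record the sum and the difference of their coefficients in \eqref{eq:orbits}.

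Give $x_d$ the {\it weight} $d^2$. Since $\lambda$ and $\rho$ are strictly dominant for $H$, the number $|\lambda-w\rho|^2$ is minimal only for $w=1$. So the part of $F_+$ of lowest weight is a monomial with coefficient $1$, which gives the last claim.
\end{proof}

For $f\in\CC[z^{\pm1/2}]$, put $\bar f(z)=f(z^{-1})$. Let $\varphi\colon\CC[z^{\pm1/2}]\to\mathcal P_\varepsilon$ be the linear map with $\varphi(z^d)=x_d$. Then $\varphi(\bar f)=\varepsilon\varphi(f)$, and $\varphi(f)=0$ exactly when $\bar f=-\varepsilon f$. All sets $R,S$ below are finite and are contained in $\ZZ$ or in $\ZZ+\hf$.

\begin{definition}
For $R=\{r_1>\dots>r_k\}$, put $c_j=\frac{k+1}2-j$ and
\[ A(R)=\det(x_{r_i-c_j})_{1\le i,j\le k}. \]
For $X=B,C,D,E$, put $(\theta,\eta)=(\hf,-1),(1,-1),(0,1),(\hf,1)$ respectively. Let $S=\{s_1>\dots>s_k\ge0\}$, with $s_k>0$ if $\eta=-1$. Put $c_j=k-j+\theta$ and $v_j=z^{c_j}+\eta z^{-c_j}$, except that $v_k=1$ if $X=D$. We define
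\[ X(S)=\det\big(\varphi(z^{s_i}v_j)\big)_{1\le i,j\le k}. \]
Empty determinants are $1$. The letter $X$ always stands for one of $B,C,D,E$.
\end{definition}

Up to sign, the Weyl denominator of a block is $\det(z_i^{-c_j})$ in type $A$ and $\det(v_j(z_i))$ in types $B,C,D$. Therefore
\begin{equation}\label{eq:product}
F_\varepsilon(H,\tau)=\pm\ (\text{the product of the symbols of }(H,\tau)).
\end{equation}

Let us record the leading terms of $A(R)$, for either $\varepsilon$. Suppose $k\ge2$ and $r_1\ge-r_k$. The largest absolute value of an index in the matrix is $N=r_1+\frac{k-1}2$. It occurs in position $(1,k)$, in position $(k,1)$ if $r_1=-r_k$, and nowhere else. So, modulo lower powers of $x_N$,
\begin{equation}\label{eq:top}
A(R)\equiv\begin{cases}
\pm\, x_N\,A\big((R\setminus\{r_1\})-\hf\big)&\text{if } r_1>-r_k,\\
\pm\, x_N^2\,A(R\setminus\{r_1,r_k\})&\text{if } r_1=-r_k.
\end{cases}
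\end{equation}

From now on $\varepsilon=1$, unless stated otherwise. By the Vandermonde formula, the substitution $x_d=q^{d^2/2}$ gives
\begin{equation}\label{eq:principal}
A(R)\ \longmapsto\ \pm\, q^{e}\prod_{i<j}(1-q^{r_i-r_j})
\end{equation}
for some rational $e$. In particular, $A(R)\neq0$. A product of factors $1-q^{l}$ with $l\ge1$ determines its exponents, since the largest one is the largest order of a root of unity at which it vanishes. Thus $A(R)$, up to a scalar, determines the multiset of differences of $R$.

Finally, we describe some derivatives. Up to a nonzero scalar, $A(R)$ is the determinant of the bilinear form $\varphi(uv)$ on $U\times V$, where
\[ U=\langle z^r : r\in R\rangle,\qquad V=\langle z^{c_1},\dots,z^{c_k}\rangle . \]
For a real number $a>0$, let $\partial_a$ be the derivation of $\mathcal P_+$ with $\partial_ax_d=a^d+a^{-d}$. These derivations commute.

\begin{lemma}\label{lem:derivative}
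We have $\partial_a^2X(S)=0$, $\partial_a^3A(R)=0$ and $\partial_1^2A(R)=0$. Let $a_1,\dots,a_j>1$ be distinct, and let $e\in\{0,1\}$ with $2j+e\le k$. Then
\[ \partial_{a_1}^2\cdots\partial_{a_j}^2\,\partial_1^{\,e}A(R)\doteq\det\big(\varphi(uv)|_{U'\times V'}\big), \]
where $U'\subset U$ and $V'\subset V$ consist of the elements vanishing at all $a_i^{\pm1}$, and at $1$ if $e=1$. Both have dimension $k-2j-e$.
\end{lemma}
\begin{proof}
The flow of $\partial_a$ adds $t\,u(a)v(a)+t\,u(a^{-1})v(a^{-1})$ to $\varphi(uv)$. This perturbation has rank at most two. It has rank at most one if $a=1$, or if $v$ ranges over a space on which $\bar v=\eta v$. The three vanishing statements follow.

By Descartes' rule of signs, a generalized Vandermonde determinant at distinct positive points is nonzero. So the $2j+e$ evaluations are independent on $U$ and on $V$. Choose bases that begin with vectors dual to these evaluations and end with bases of $U'$ and $V'$. The perturbations then occupy the first $2j+e$ diagonal entries, and the top coefficient in the flow parameters is a nonzero multiple of the complementary minor.
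\end{proof}

\section{Proof of Main Theorem}
We first check that the rules are identities between polynomials.

\begin{proposition}\label{prop:rules}
The two sides of each of {\rm(R0)--(R3)} are equal up to sign, both in $\mathcal P_+$ and in $\mathcal P_-$. The two sides of each of {\rm(R4)--(R7)} are equal in $\mathcal P_+$ up to a nonzero scalar, and they involve only the variables $x_d$ with $d\notin\ZZ$.
\end{proposition}
\begin{proof}
Up to sign, $A(R)=\det\varphi(z^rv)$, where $r\in R$ and $v$ runs through any basis of the lattice $V_\ZZ=\bigoplus\ZZ z^{c_j}$. Rule (R0) follows from $\varphi(z^{-r}v)=\varepsilon\varphi(z^r\bar v)$. In (R3) and (R5) we replace $R$ by $R-\hf$ and $V_\ZZ$ by $z^{1/2}V_\ZZ$. This leaves the matrix unchanged, and now $R\supset\pm S$ in all five splitting rules. Put $m=|S|$.

For (R1)--(R3), replace the row of $-s$ by the row of $s$ minus $\varepsilon$ times the row of $-s$, for each $s\in S$. The new rows are $v\mapsto\varphi(z^s(v-\bar v))$. They vanish on the sublattice $\{\bar v=v\}$ of $V_\ZZ$. This sublattice has as a basis the elements $v_j$ defining $E(S)$, $D(S\cup\{a\})$ and $D(S)$ respectively. We complete it to a basis of $V_\ZZ$ by $z^{1/2},\dots,z^{m-1/2}$ in (R1), and by $z,\dots,z^m$ in (R2) and (R3). The matrix becomes block triangular, and its diagonal blocks are the stated ones.

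For (R4) and (R5), use the rows $v\mapsto\varphi(z^s(v+\bar v))$ with $s\in S\cup\{0\}$; for $s=0$ this is twice the original row. They vanish on the sublattice $\{\bar v=-v\}$, which has as a basis the elements $v_j$ defining $B(S\cup\{a\})$ and $B(S)$ respectively. Completing it by $z^{1/2},\dots,z^{m+1/2}$, we conclude in the same way.

Rules (R6) and (R7) follow by transposition, since $x_{s+c}+\eta x_{s-c}$ is symmetric in $s$ and $c$. The assertion about the indices is immediate from the definitions.
\end{proof}

The next statement is an instance of the irreducibility of $1$-generic determinants \cite{Eis}. We include a direct proof.

\begin{proposition}\label{prop:X}
For nonempty $S$, the polynomial $X(S)$ is irreducible.
\end{proposition}
\begin{proof}
Let $k=|S|$ and substitute $x_d=\sum_{l=0}^{k}t_l(a_l^d+a_l^{-d})$. The matrix entries become $\sum_lt_l(a_l^{s_i}+\eta a_l^{-s_i})v_j(a_l)$. The functions $z^{s_i}+\eta z^{-s_i}$ are linearly independent, and so are the $v_j$. For general $a_l>0$, the Cauchy--Binet formula therefore turns $X(S)$ into
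\[ f=\sum_{l=0}^k\gamma_l\prod_{i\neq l}t_i\qquad\text{with all }\gamma_l\ne0. \]
A nontrivial factorization of $X(S)$ would give $f=PQ$, with $P$ and $Q$ homogeneous of positive degree. As $f$ has degree one in each variable, $P$ and $Q$ involve disjoint sets of variables. Neither is a monomial, since no variable divides $f$. So each monomial of $P$ omits a variable of $P$, and likewise for $Q$. Then each monomial of $f$ omits two variables, which is false.
\end{proof}

We call a nonempty set $R$ {\it special} if
\[ |R\cap(-R)|\ge|R|-1,\qquad\text{or}\qquad R=1-R,\qquad\text{or}\qquad R=-1-R. \]
Equivalently, $R$ or $-R$ occurs on the left of one of (R1)--(R5). Every set with one element is special. The key result is the following.

\begin{theorem}\label{thm:irr}
If $R$ is nonempty and not special, then $A(R)$ is irreducible in $\mathcal P_+$.
\end{theorem}

Its proof occupies Section \ref{sec:irr}. Granting it, we only have to compare the irreducible factors with each other.

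\begin{proposition}\label{prop:distinct}
Let $R,R',S,S'$ be nonempty.
\begin{enumerate}
\item If $A(R)\doteq A(R')$, then $R'=R$ or $R'=-R$.
\item If $|R|\ge2$, then $A(R)$ is not proportional to any $X(S)$.
\item If $X(S)\doteq X'(S')$, then $(X,S)=(X',S')$, or this is one of the identities {\rm(R6), (R7)}.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case the two sets have the same size $k$, the degree of the polynomials.

(1) We use induction on $k$, the case $k\le1$ being clear. By (R0), assume $r_1\ge-r_k$ and $r_1'\ge-r_k'$. By \eqref{eq:top}, we have $r_1=r_1'$, and the same case of \eqref{eq:top} applies to $R$ and $R'$. In the second case, induction applies to $R\setminus\{\pm r_1\}$ and gives the claim. In the first case, induction shows that $R\setminus\{r_1\}$ and $R'\setminus\{r_1\}$ have the same multiset of differences. By \eqref{eq:principal}, so do $R$ and $R'$. Hence $\{r_1-r_i\}_{i\ge2}=\{r_1-r_i'\}_{i\ge2}$, and $R=R'$.

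(2) Lemma \ref{lem:derivative}, with $2j+e=k$, shows that $\partial_a^2A(R)\ne0$ for $a>1$. On the other hand, $\partial_a^2X(S)=0$.

(3) For $k\ge2$, the variable of largest index in $X(S)$ is $x_{s_1+c_1}$. It occurs linearly, with coefficient $X(S\setminus\{s_1\})$. Iterating, we obtain $s_i+\theta=s_i'+\theta'$ for all $i$, and
\[ x_{s_k+\theta}+\eta x_{s_k-\theta}\doteq x_{s'_k+\theta'}+\eta' x_{s'_k-\theta'}. \]
This forces $\eta=\eta'$ and $\{s_k,\theta\}=\{s_k',\theta'\}$. If $\theta=\theta'$, we are done. Otherwise $\{X,X'\}$ is $\{B,C\}$ or $\{D,E\}$, and $s_k=\theta'$, so that $s_i\ge c_i'$ for all $i$.

By the rearrangement inequality, the highest and the lowest weights of the monomials of $X(S)$ are $\sum(s_i+c_i)^2$ and $\sum(s_i-c_i)^2$. (Terms tie only when $s_kc_k=0$. Then $\eta=1$, and they do not cancel.) Hence $\sum s_ic_i=\sum s_i'c_i'$. With $\delta=\theta-\theta'\neq0$ we have $s_i'=s_i+\delta$ and $c_i'=c_i-\delta$, so this equality reads $\delta\sum(c_i'-s_i)=0$. Therefore $s_i=c_i'$ and $s_i'=c_i$ for all $i$, which is (R6) or (R7).
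\end{proof}

\begin{proof}[Proof of Main Theorem]
By \eqref{eq:product}, Propositions \ref{prop:rules} and \ref{prop:X}, and Theorem \ref{thm:irr}, splitting the symbols of a pair produces the irreducible factors of $F_+$. By Proposition \ref{prop:distinct}, two such factors are proportional exactly when their symbols agree modulo (R0), (R6) and (R7). Thus the reduced multiset is well defined. By unique factorization and Lemma \ref{lem:encode}, two pairs have the same reduced multiset if and only if they have the same $F_+$. This proves (1).

Now let $G=\Spin(2n)$. For the first claim of (2), it remains to show that $F_+$ determines $F_-$ up to sign. The variables occurring in $F_+$ tell us whether $\mu\in\ZZ^n$. If $\mu\in\ZZ^n$, then only (R0)--(R3) are used in forming and comparing the reduced multisets, and these rules hold up to sign in $\mathcal P_-$. If $\mu\notin\ZZ^n$, then $x_d\mapsto(-1)^{d-1/2}x_d$ identifies the subrings of $\mathcal P_-$ and $\mathcal P_+$ generated by the $x_d$ with $d\notin\ZZ$. It sends $F_-$ to $\pm F_+$, because the coordinates of each root of $G$ have an even sum.

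Finally, suppose that a pair and its mirror have isomorphic inductions. Then $F_-=0$, so one of the symbols of the pair vanishes in $\mathcal P_-$. If this symbol is $D(S)$, then $0\in S$, since otherwise the monomial $\prod x_{s_i+c_i}$ occurs in it. Suppose that it is $A(R)$, with $|R|=k$. For even $k$, the substitution $x_d=\sum_{l=1}^{k/2}(a_l^d-a_l^{-d})$, with distinct $a_l>1$, turns $A(R)$ up to sign into a product of two generalized Vandermonde determinants. So $A(R)\neq0$ in $\mathcal P_-$ for every set of even size. Hence $k$ is odd, and \eqref{eq:top} shows by induction that $R=-R$. In either case the pair is preserved by a signed permutation with an odd number of sign changes: we negate the last coordinate of the block in the first case, and we negate and reverse all its coordinates in the second. So the pair is conjugate to its mirror.
\end{proof}

\begin{corollary}\label{cor:levi}
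Assume that $G$ is simple, and let $L\subset G$ be a maximal proper Levi subgroup. The Conjecture fails for $L$ if and only if the blocks of $\mathfrak l$ are
\[ \uu(2m)\oplus\so(2m+1),\qquad \uu(2m+1)\oplus\spp(m),\qquad\text{or}\qquad\uu(2m+1)\oplus\so(2m+2) \]
for some $m\ge1$.
\end{corollary}
\begin{proof}
A pair $(L,\tau)$ has sym	bols $A(R)$ and $X(T)$, where $X$ is the type of $G$. Put $k=|R|$ and $l=|T|$; here $l\ne1$ if $X=D$. Suppose that two such pairs have isomorphic inductions, so that $A(R)X(T)\doteq A(R')X(T')$. If $T=T'$, then $R'$ is $R$ or $-R$ by Proposition \ref{prop:distinct}, and the pairs are conjugate (for $\Spin(2n)$, use the last claim of the Main Theorem).

If $T\ne T'$, then $A(R)\doteq X(T')Y$ and $A(R')\doteq X(T)Y$ for some $Y$. If $Y$ were constant, then Proposition \ref{prop:distinct}(2) would give $k=l=1$, and hence $X=D$, which is excluded. So $R$ and $R'$ are special, and $A(R)$ and $A(R')$ share exactly one factor. They cannot both fall under (R1), both under (R3), or both under (R5), since in these rules each factor determines the other. If one of them falls under (R3) or (R5), then the shared factor must occur in (R6) or (R7). That set is then, up to sign, $\{1-\frac k2,2-\frac k2,\dots,\frac k2\}$, which also falls under (R4) or (R2).

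Thus all the factors are of types $B,E$ if $k$ is even, and of types $C,D$ if $k$ is odd. Rules (R6) and (R7) involve only one symbol of each type and degree, so $X$ itself is one of these types. Comparing degrees, we get $k=2l$ for $X=B$, $k=2l+1$ for $X=C$, and $k=2l-1$ for $X=D$.

Conversely, let $S$ be a set of positive integers, and let $a,b\notin S$ be distinct positive integers. By (R4) and (R2), interchanging $a$ and $b$ does not change the reduced multiset of any of
\[ A(\pm S\cup\{0,a\})\,B(S\cup\{b\}),\qquad A(\pm(S\cup\{a\})\cup\{b\})\,C(S\cup\{b\}),\qquad A(\pm S\cup\{a\})\,D(S\cup\{b\}). \]
It does change the symbols, and hence the conjugacy class. In the last case $k$ is odd, so the mirror is obtained by replacing $R$ with $-R$.
\end{proof}

\section{Irreducibility of $A(R)$ for non-special $R$}\label{sec:irr}
It remains to prove Theorem \ref{thm:irr}. We keep the spaces $U$ and $V$ of Section \ref{sec:background}, and use the following notation:
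\begin{itemize}
\item $k=|R|\ge2$, $m=\lfloor k/2\rfloor$ and $\kappa=(-1)^{k+1}$;
\item $\mathcal H=\langle z^{1/2},z^{-1/2}\rangle$;
\item for nonzero $h\in\mathcal H$, the subspace $U_h\subset U$ consists of those $u$ with $\overline{uh}=\kappa\,uh$ and, if $k$ is odd, $u(1)=0$.
\end{itemize}
We first show that a factorization of $A(R)$ produces many elements of the spaces $U_h$.

\begin{lemma}\label{lem:step1}
Suppose that $A(R)$ is reducible. Then for any distinct real numbers $a_1,\dots,a_{m-1}>1$, there are a nonzero $h\in\mathcal H$ and a nonzero $u\in U_h$ with $u(a_1)=\dots=u(a_{m-1})=0$.
\end{lemma}
\begin{proof}
Write $A(R)=PQ$, with $P$ and $Q$ homogeneous of positive degree. The functions $a^d+a^{-d}$, for $d\ge0$, are linearly independent. So $\partial_aP\ne0$ and $\partial_aQ\ne0$ for all but finitely many $a$. The degrees of $P$ and $Q$ along the flow of $\partial_a$ add up to that of $A(R)$, which is at most two. It follows that
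\[ \partial_a^2P=\partial_a^2Q=0 \]
for all but finitely many $a$, and hence for all $a>0$.

Put $e=k-2m$. If $e=1$, we use that $A(R)$ has degree at most one along $\partial_1$. We may then assume that $\partial_1Q=0$, and we replace $P$ by $\partial_1P$. For both values of $e$, we now have $\partial_1^{\,e}A(R)=PQ$, and every $\partial_a^2$ kills $P$ and $Q$. Choose a further number $a_m>1$, distinct from the others. By the Leibniz rule,
\begin{equation}\label{eq:leibniz}
\partial_{a_1}^2\cdots\partial_{a_j}^2\,\partial_1^{\,e}A(R)=2^j\,(\partial_{a_1}\cdots\partial_{a_j}P)\,(\partial_{a_1}\cdots\partial_{a_j}Q)\qquad(0\le j\le m).
\end{equation}
For $j=m$, the left side is a nonzero constant by Lemma \ref{lem:derivative}. As $\deg P+\deg Q=2m$, both $P$ and $Q$ have degree $m$.

Now take $j=m-1$. By \eqref{eq:leibniz} and Lemma \ref{lem:derivative}, the $2\times2$ determinant of $\varphi(uv)$ on $U'\times V'$ is a product of two linear forms. We claim that $\varphi(uv)=0$ for some nonzero $u\in U'$ and $v\in V'$. Otherwise, the kernel of $U'\otimes V'\to\mathcal P_+$ contains no tensor of rank one. Such tensors form a quadric in $\PP^3$, so the kernel is zero or is spanned by a tensor of rank two. In suitable bases, the matrix of the form is then
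\[ \begin{pmatrix}y_1&y_2\\y_3&y_4\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}y_1&y_2\\y_2&y_3\end{pmatrix}, \]
with independent linear forms $y_i$. Both determinants are irreducible. This proves the claim.

Finally, $V'=g\mathcal H$, where
\[ g=(z^{1/2}-z^{-1/2})^e\prod_{i=1}^{m-1}(z+z^{-1}-a_i-a_i^{-1}),\qquad\bar g=-\kappa g. \]
Write $v=gh$. The equation $\varphi(ugh)=0$ means that $\overline{ugh}=-ugh$, that is, $\overline{uh}=\kappa\,uh$. Since $u\in U'$, it vanishes at the required points.
\end{proof}

On the other hand, these spaces are small when $R$ is not special.

\begin{lemma}\label{lem:step2}
Suppose that $R$ is not special. Then $\dim U_h\le m-1$ for every nonzero $h\in\mathcal H$. If $m\ge2$, then $\dim U_h\le m-2$ for all but finitely many $[h]\in\PP(\mathcal H)$.
\end{lemma}
\begin{proof}
First let $h=z^{-\sigma/2}$ with $\sigma=\pm1$. The solutions $u\in U$ of $\overline{uh}=\kappa\,uh$ are spanned by the elements $z^r+\kappa z^{\sigma-r}$ with $r\in R\cap(\sigma-R)$. This intersection has at most $k-1$ elements. For even $k$, we get $\dim U_h\le m-1$. For odd $k$, the span has dimension at most $m$, and none of the generators vanishes at $1$. So again $\dim U_h\le m-1$.

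Now suppose that $h$ is not a monomial. Let $p$ be the number of positive elements of $R\cap(-R)$. Since $|R\cap(-R)|\le k-2$, we have
\begin{equation}\label{eq:p}
p\le m-1,\qquad\text{and}\qquad p\le m-2\ \text{ if $k$ is even and }0\in R.
\end{equation}
For nonzero $u\in U_h$, the support of $uh$ is symmetric, so the highest and the lowest exponents of $u$ add up to zero. Thus the highest exponent is a nonnegative element of $R\cap(-R)$. It can be zero only if $u$ is constant, which requires that $k$ is even, $0\in R$ and $\bar h=-h$. The dimension of $U_h$ is the number of highest exponents that occur. Hence \eqref{eq:p} gives $\dim U_h\le m-1$.

For the second claim, by semicontinuity it is enough to treat $h=z^{1/2}-2z^{-1/2}$. Then $\dim U_h\le p$, so we may assume that $p=m-1\ge1$. Let $b$ be the smallest positive element of $R\cap(-R)$. We show that $b$ is not the highest exponent of any $u\in U_h$, which gives $\dim U_h\le p-1$.

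Suppose that it is. As $h$ and $\bar h$ are coprime, the equation $\bar u\bar h=\kappa\,uh$ gives $u=\bar hf$ with $\bar f=\kappa f$. Write $u=\sum u_rz^r$ and $f=\sum f_jz^j$, where $j\in b+\hf+\ZZ$. The highest exponent of $f$ is $b-\hf$, and we normalize $f_{b-1/2}=1$. We have
\[ u_r=f_{r+1/2}-2f_{r-1/2},\qquad \kappa\,u_{-r}=f_{r-1/2}-2f_{r+1/2}. \]
For $0<r<b$, at least one of $u_r$ and $u_{-r}$ vanishes, by the choice of $b$. So $f_{r-1/2}=2^{\pm1}f_{r+1/2}$. It follows that $f_j>0$ for $0\le j\le b-\hf$.

If $k$ is odd, then $\bar f=f$, so $u(1)=-f(1)<0$. This contradicts $u\in U_h$. If $k$ is even, then $\bar f=-f$ has no constant term, so the exponents $j$ lie in $\ZZ+\hf$. Then $u_0=3f_{1/2}\ne0$ and $0\in R$. This contradicts \eqref{eq:p}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Suppose that $R$ is not special and that $A(R)$ is reducible. If $m=1$, then all $U_h$ vanish by Lemma \ref{lem:step2}, contradicting Lemma \ref{lem:step1}. Let $m\ge2$. By Lemma \ref{lem:step2}, the closed subset $Z=\bigcup_h\PP(U_h)$ of $\PP(U)$ has dimension at most $m-2$. Each $[u]\in Z$ has finitely many zeros in the coordinate $z^{1/2}\in\CC^*$. Hence the $(m-1)$-tuples of zeros of elements of $Z$ lie in a proper algebraic subset of $(\CC^*)^{m-1}$. By Lemma \ref{lem:step1}, this subset contains all tuples of distinct real numbers greater than $1$. These tuples are Zariski dense, which is a contradiction.
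\end{proof}

\end{document}
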